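\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ev}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Universality of $H^1$ noise for complex determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be any subharmonic function on a planar domain, and let $\cZ_\rho$ be the determinantal process given by the analytic functions in $L^2(e^{-\rho\phi})$. We determine exactly when $\cZ_\rho$ converges to $H^1$ noise as $\rho\to\infty$. The linear statistics of all compactly supported $f\in H^1$ are asymptotically normal with variance $\frac1{4\pi}\int|\nabla f|^2$ if and only if the measure $\Delta\phi$ is reverse doubling, and then their Laplace transforms converge too. For $C^1$ test functions, the same limit holds along a set of $\rho$ of density one if and only if $\phi$ is nowhere harmonic. Both results also hold in the bulk of random normal matrix ensembles with a continuous potential.
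\end{abstract}

\section{Introduction}

A Hilbert space of analytic functions defines a determinantal process, whose points repel like charges in the plane. Rider and Vir\'ag \cite{RV1} studied the three families of such processes that are invariant under the symmetries of the plane, the sphere and the hyperbolic plane. They proved that at high density the linear statistic of any $f\in H^1\cap L^1$ is asymptotically normal with variance $\frac1{4\pi}\int|\nabla f|^2$. This limit, $H^1$ noise, retains nothing of the geometry. Our purpose is to find all subharmonic weights that produce it.

Let $w$ be a weight on a domain $\Omega\subset\CC$, and let $\cH$ be a closed subspace of $L^2(\Omega,w\,dz)$ consisting of analytic functions. Here $dz$ is area measure. If $K$ is the reproducing kernel of $\cH$, put
\[
k(z,y)=K(z,y)\,(w(z)w(y))^{1/2}.
\]
The {\bf determinantal process} of $(\cH,w)$ has joint intensities $\det(k(z_i,z_j))$ with respect to area; see \cite{HKPV}. We consider two models. Each comes with a subharmonic function $\phi$ and an open set $U$, the {\bf bulk}.

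\medskip
\noindent{\bf Bergman model.} Let $\phi\not\equiv-\infty$ be any subharmonic function on $\Omega$, and let $U=\Omega$. For real $\rho>0$ take $w=e^{-\rho\phi}$, and let $\cH$ consist of all analytic functions in $L^2(\Omega,w)$. The planar, spherical and hyperbolic models of \cite{RV1} are the cases $\phi=|z|^2$, $\log(1+|z|^2)$ and $-\log(1-|z|^2)$, the last two with $\rho$ shifted by one.

\medskip
\noindent{\bf Normal matrix model.} Let $Q$ be continuous on $\Omega=\CC$, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. For integer $\rho$ take $w=e^{-\rho Q}$, and let $\cH$ be the polynomials of degree less than $\rho$. Let $\phi$ be the largest subharmonic minorant of $Q$ that is at most $\log|z|^2+O(1)$ at infinity, and let $U$ be the interior of $\{\phi=Q\}$. This set contains the interior of the droplet, the support of the equilibrium measure \cite{ST}.

\medskip
In both cases we write $\cZ_\rho$ for the process, and
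\[
\sigma=\frac{\Delta\phi}{4\pi},\qquad X_\rho(f)=\sum_{z\in\cZ_\rho}f(z)-\ev\sum_{z\in\cZ_\rho}f(z).
\]
Test functions are real, and $H^1_c(U)$ denotes the Sobolev functions with compact support in $U$. Call the measure $\sigma$ {\bf reverse doubling} in $U$ if for each compact $E\subset U$ there are $\theta\in(0,1)$ and $\delta>0$ such that
\begin{equation}\label{rd}
0<\sigma(B(z,\theta r))\le\tfrac12\,\sigma(B(z,r))\qquad\text{for } z\in E,\ 0<r\le\delta.
\end{equation}

\begin{theorem}\label{main}
In either model the following are equivalent, all limits being as $\rho\to\infty$.
\begin{itemize}
\item[(a)] $\sigma$ is reverse doubling in $U$.
\item[(b)] For every $f\in H^1_c(U)$ there are constants $c_\rho$ such that $\sum_{z\in\cZ_\rho}f(z)-c_\rho$ converges in distribution to a centered normal with variance $\frac1{4\pi}\int|\nabla f|^2$.
\item[(c)] For every $f\in H^1_c(U)$,
\begin{equation}\label{szego}
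\log\ev\, e^{X_\rho(f)}\to\frac1{8\pi}\int|\nabla f|^2 .
\end{equation}
\end{itemize}
\end{theorem}

Every nonzero doubling measure is reverse doubling. This includes measurable densities between two positive constants, the densities $|z|^\alpha$ with $\alpha>-2$, and many singular measures. On the other hand, smoothness does not imply \eqref{rd}. A $C^\infty$ density that is positive except at one point may consist of small bumps surrounded by nearly empty annuli of larger and larger modulus. For suitable $\rho$ such an annulus holds a point whose position is spread over many scales, and some function in $H^1$ detects this.

For smoother test functions the condition is as weak as it could be.

\begin{theorem}\label{smooth}
In either model, suppose that $\sigma$ charges every disc in $U$. Then there is a set $\mathcal R$ of density one such that \eqref{szego} holds for all $f\in C^1_c(U)$ as $\rho\to\infty$ in $\mathcal R$. No exceptional set is needed if the absolutely continuous part of $\sigma$ has positive density almost everywhere in $U$, but in general one is needed.

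Conversely, if $\sigma$ vanishes on a disc in $U$, then for some $f\in C_c^\infty(U)$ the convergence in (b) fails along every sequence.
\end{theorem}

Density refers to Lebesgue measure in the Bergman model and to counting measure in the normal matrix model.

Compact support can be dropped when \eqref{rd} is uniform. Say that $\sigma$ is {\bf uniformly reverse doubling} if \eqref{rd} holds with one $\theta$ for all discs $B(z,r)\subset\Omega$ and, when $\Omega\ne\CC$, the mass of $B(z,\dist(z,\partial\Omega)/10)$ is bounded below. Examples are all nonzero doubling measures on $\CC$ and the hyperbolic area.

\begin{corollary}\label{global}
Consider a Bergman model with uniformly reverse doubling $\sigma$, or the spherical model. For large $\rho$, the map $X_\rho$ extends continuously, with values in $L^2$, to the completion $\mathcal D$ of $C_c^\infty(\Omega)$ in the norm $\|\nabla f\|_2$. The limit \eqref{szego} holds for all $f\in\mathcal D$.
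\end{corollary}

For the invariant models, the density lemma and the variance bound in \cite[Section 4]{RV1} show that $\mathcal D$ contains $H^1\cap L^1$, and that there $X_\rho(f)$ is the usual centered sum. So the corollary contains the theorem of \cite{RV1}.

The closest earlier results are due to Berman. In \cite{Ber1} he proved \eqref{szego} for all $f\in H^1$ on compact Riemann surfaces, for weights of constant curvature. In \cite{Ber2} he treated $C^{1,1}$ weights, for Lipschitz $f$ supported where the curvature is continuous and positive. For normal matrices, the bulk theorem with a real analytic potential and smooth $f$ is due to Ameur, Hedenmalm and Makarov \cite{AHM1}. Haimi and Romero \cite{HR} proved normality for $C^3$ test functions and reproducing kernels with suitable pointwise bounds. Logarithmic singularities, which lie just outside $H^1$, are studied in \cite{CGX}. We know of no earlier theorem of this kind for singular $\Delta\phi$, and of no earlier necessary and sufficient condition. We do not treat test functions that meet the edge of the droplet, or other temperatures; for these, under smoothness assumptions, see \cite{RV2,AHM2,LS,BBNY}.

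The arguments of \cite{AHM1,Ber2,RV1} rest on the behavior of the kernel at the microscopic scale. In our generality there need be no such scale. We use instead a trace identity that holds for every weight. It is a local form of the area formulas of Berger and Shaw \cite{BS}, Helton and Howe \cite{HH}, and Arazy, Fisher, Janson and Peetre \cite{AFJP}, and it explains why the constant $1/4\pi$ is universal.

There are four steps. Section \ref{general} shows that a spectral gap for $\db$ gives \eqref{szego} for $C^1$ functions. Section \ref{models} establishes the gap and proves Theorem \ref{smooth}. Section \ref{rough} passes to $H^1$ under reverse doubling, and Section \ref{necessity} shows that this condition is necessary.

\section{General conditions for asymptotic normality}\label{general}

The positive constants $C,c$ may change from line to line and do not depend on $\rho$. We write $\|\cdot\|$ for the norm of $L^2(\Omega,w)$ and for the operator norm, $\|\cdot\|_2$ for the unweighted $L^2$ norm, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Functions act by multiplication. Let $P$ be the orthogonal projection onto $\cH$. For a disc $D\Subset U$, let $P_D$ be the projection onto the analytic functions in $L^2(D,w)$, extended by zero.

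\subsection*{Preliminaries}

In both models
\begin{equation}\label{bulk}
\begin{gathered}
w\le e^{-\rho\phi},\text{ with equality on }U,\\
\cH\text{ contains every analytic function in }L^2(\Omega,e^{-\rho\phi}).
\end{gathered}
\end{equation}
For normal matrices the second line follows from the growth of $\phi$.

If $\tau$ is a positive measure of mass at most $\kappa<1$ and $B$ is a disc of radius at most $s$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int_B\exp\Big(\int\log\frac{s^2}{|z-y|^2}\,d\tau(y)\Big)dz\le\frac{\pi s^2}{1-\kappa}.
\end{equation}
Given $D\Subset U$, let $q$ be the monic polynomial that vanishes to order $\lfloor\rho\sigma(\{a\})\rfloor$ at each $a\in\overline D$. Then $|q|^2w$ is bounded below on $D$, and by \eqref{jensen} it lies in $L^p(D)$ for some $p>1$. Division by $q$ identifies the analytic functions in $L^2(D,w)$ with those in $L^2(D,|q|^2w)$. In particular $k(z,z)$ is locally in $L^p$ for some $p>1$. So the process exists and $X_\rho(f)$ is defined for $f\in H^1_c(U)$.

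For bounded $f$ of compact support and $\zeta\in\CC$, we have $\ev\, e^{\zeta\sum f(z)}=\det(1+P(e^{\zeta f}-1)P)$. Tilting the law by $e^{\sum g(z)}$, for such a function $g$, gives the process of $(\cH,we^g)$; see \cite{Buf}. Write $\Var^g$ for the variance under this tilt. We use four standard consequences:
\begin{gather}
\Var X_\rho(f)=\|(1-P)fP\|_\HS^2=\tfrac12\|[f,P]\|_\HS^2,\label{var}\\
\log\ev\, e^{X_\rho(f)}=\int_0^1(1-t)\Var^{tf}X_\rho(f)\,dt,\label{tilt}\\
\log\ev\, e^{X_\rho(f)}\le\int(e^f-1-f)\,k(z,z)\,dz,\label{poisson}\\
\big|\ev\, e^{iX_\rho(f)}\big|^2\le1-\|(1-P)e^{if}P\|^2.\label{char}
\end{gather}
Here \eqref{poisson} is the bound $\det(1+T)\le e^{\operatorname{tr}T}$. The left side of \eqref{char} equals $\det(1-T^*T)$ with $T=(1-P)e^{if}P$. Deducing normality from tilted variances through \eqref{tilt} follows Berman \cite{Ber2}.

\subsection*{The gap condition}

For a disc $D\Subset U$, let $\eps=\eps_\rho(D)$ be the least number such that, whenever $u$ and $\db u$ are in $L^2(D,w)$,
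\begin{align}
\|(1-P_D)u\|&\le\eps\|\db u\|,\label{g1}\\
\|(1-P)u\|&\le\eps\|\db u\|\quad\text{if $u$ has compact support in $D$.}\label{g2}
\end{align}

\begin{itemize}
\item {\bf Spectral gap (SG).} For every disc $D\Subset U$ we have $\eps_\rho(D)\to0$.
\end{itemize}

\begin{proposition}\label{clt}
If SG holds along a set of values of $\rho$, then \eqref{szego} holds along that set for every $f\in C^1_c(U)$.
\end{proposition}

The next two lemmas also apply to the weights $we^g$ with $g$ bounded. In both we assume $\eps\le1$, and the implied constants do not depend on the weight.

\begin{lemma}[One disc]\label{disc}
Let $D\Subset U$ have radius $R$, and assume \eqref{g1}.
\begin{itemize}
\item[(a)] $\|[f,P_D]\|_\HS\le R\,\Lip(f)$ for Lipschitz $f$.
\item[(b)] $\frac12\|[f,P_D]\|_\HS^2=\frac1{4\pi}\int|\nabla f|^2+O(\eps)$ for $f\in C_c^2(D)$.
\item[(c)] $\|\one_FP_D\one_E\|_\HS=O(\eps)$ if $E\subset D$ is compact and $\dist(E,F)>0$.
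\end{itemize}
\end{lemma}

\begin{proof}
Division by $q$ is unitary, commutes with multiplication operators and preserves \eqref{g1}. So we may assume that $w$ is integrable and bounded below on $D$. Center $D$ at $0$. In this proof write $P$ for $P_D$ and $K$ for its kernel. Put
\[
\Gamma_f=(1-P)fP,\qquad A=\Gamma_{\bar z}.
\]
Since $(1-P)zP=0$, we have $A=[\bar z,P]$, with kernel $A(z,y)=(\bar z-\bar y)K(z,y)$. Also $\db(Ah)=h$ for analytic $h$.

\smallskip
{\it Step 1: $\|A\|_\HS\le R$.} This is the simplest case of the Berger--Shaw theorem, and we follow the proof in \cite{Voi}. If $w$ is bounded, polynomials are dense in the range of $P$. Let $\Pi$ project onto those of degree less than $n$. Then
\[
\|A\Pi\|_\HS^2=\|\bar z\Pi\|_\HS^2-\|P\bar z\Pi\|_\HS^2\le\|z\Pi\|_\HS^2-\|\Pi z\Pi\|_\HS^2=\|(1-\Pi)z\Pi\|_\HS^2\le R^2,
\]
because the last operator has rank one. Let $n\to\infty$.

For general $w$, let $K_n$ be the kernel for $\min(w,n)$. The functions $K_n(\cdot,y)$ form a normal family, and $K_n(y,y)\ge K(y,y)$. By Fatou's lemma, any limit $h$ satisfies $\|h\|^2\le h(y)$. Hence $\|h-K(\cdot,y)\|^2\le K(y,y)-h(y)\le0$. So $K_n\to K$ pointwise, and Fatou's lemma gives the bound for $w$.

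The kernel of $[f,P]$ is at most $\Lip(f)|A(z,y)|$ in absolute value, which proves (a).

\smallskip
{\it Step 2: for $f\in C_c^2(D)$ and $g=\db f$,}
\begin{equation}\label{local}
\|\Gamma_f-gA\|_\HS=O(\eps).
\end{equation}
For analytic $h$ we have $\db(\Gamma_fh-gAh)=-(\db g)Ah$. So \eqref{g1} and Step 1 give
\[
\|(1-P)(\Gamma_f-gA)\|_\HS\le\eps R\|\db g\|_\infty .
\]
The remaining part is $P(\Gamma_f-gA)=-Pg(1-P)A$. By \eqref{g1} again, $\|Pg(1-P)\|=\|\Gamma_{\bar g}\|\le\eps\|\db\bar g\|_\infty$. This proves \eqref{local}.

For (c), take a real $f\in C_c^\infty(D)$ equal to $1$ near $E$ and $0$ near $F$. Then $\one_FP\one_E=-\one_F(\Gamma_f-\Gamma_f^*)\one_E$. Since $g$ vanishes on $E\cup F$, \eqref{local} gives the claim.

\smallskip
{\it Step 3: the trace identity.} For $\psi\in C_c^1(D)$, let $S$ be the Hilbert--Schmidt operator with kernel
\[
S(z,y)=\frac1\pi\int\frac{\psi(a)K(a,y)}{z-a}\,da.
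\]
Thus $S=SP$, and $\db(Sh)=\psi h$ for analytic $h$. We claim that
\begin{equation}\label{trace}
\langle S,A\rangle_\HS=\frac1\pi\int\psi .
\end{equation}
Indeed, the left side is
\[
\frac1\pi\iiint\frac{\psi(a)}{z-a}\,K(a,y)\,(z-y)K(y,z)\,w(y)w(z)\,dy\,dz\,da.
\]
This integral converges absolutely, since $\|K(a,\cdot)\|$ is bounded on the support of $\psi$, $A$ is Hilbert--Schmidt and $w$ is integrable. By the reproducing property, the integral in $y$ produces $(z-a)K(a,z)$, which cancels the pole. The integral in $z$ is then $\int K(a,z)w(z)\,dz=1$, as constants are in the range of $P$. This proves \eqref{trace}.

Now $\db(\psi Ah-Sh)=(\db\psi)Ah$, so $\|(1-P)(\psi A-S)\|_\HS=O(\eps)$. Since $A=(1-P)A$, we get $\langle\psi A,A\rangle_\HS=\frac1\pi\int\psi+O(\eps)$. Take $\psi=|g|^2=|\nabla f|^2/4$. Together with \eqref{local} and $\frac12\|[f,P]\|_\HS^2=\|\Gamma_f\|_\HS^2$, this gives (b).
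\end{proof}

\begin{lemma}[Localization]\label{loc}
Assume \eqref{g1} and \eqref{g2}. For compact $E\subset D$ we have $\|(P-P_D)\one_E\|_\HS=O(\eps)$.
\end{lemma}

\begin{proof}
Elements of $\cH$ are analytic on $D$, so $P_DP=\one_DP$. Taking adjoints gives $(P_D-P)\one_E=(1-P)P_D\one_E$. Let $\chi\in C_c^\infty(D)$ take values in $[0,1]$ and equal $1$ near $E$, and put $F=D\cap\{\chi\ne1\}$. By \eqref{g2},
\begin{align*}
\|(1-P)P_D\one_E\|_\HS&\le\|(1-\chi)P_D\one_E\|_\HS+\eps\|(\db\chi)P_D\one_E\|_\HS\\
&\le C\|\one_FP_D\one_E\|_\HS .
\end{align*}
Apply Lemma \ref{disc}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
Inequalities \eqref{g1} and \eqref{g2} concern distances to fixed subspaces. So they survive the replacement of $w$ by $we^g$, with $\eps$ multiplied by $e^{\|g\|_\infty}$. By \eqref{tilt}, it is enough to show that $\Var^gX_\rho(f)\to\frac1{4\pi}\int|\nabla f|^2$, uniformly over $g$ with a given bound.

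If $f$ is supported in a compact subset of a disc $D$, Lemma \ref{loc} gives
\[
\|[f,P]-[f,P_D]\|_\HS=O(\eps)\|f\|_\infty.
\]
For $f\in C_c^2(D)$ the claim now follows from \eqref{var} and Lemma \ref{disc}(b). It extends to $C_c^1(D)$ by approximation and Lemma \ref{disc}(a), and to covariances by polarization.

A general $f$ is a finite sum of $C^1$ functions $f_i$, each supported in a disc, such that any two with intersecting supports are supported in a common disc $D\Subset U$. If $f_i,f_j$ have disjoint supports $E,F$, their covariance is at most $C\|\one_FP\one_E\|_\HS^2$ in absolute value. This tends to zero by Lemmas \ref{loc} and \ref{disc}(c).
\end{proof}

\section{The spectral gap in our models}\label{models}

We obtain SG from H\"ormander's duality argument \cite{Hor}, in the following form.

\begin{lemma}\label{hormander}
Let $W\ge0$ be locally bounded, and suppose that
\begin{equation}\label{carleman}
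\int W|\psi|^2e^{\rho\phi}\le\int|\db\psi|^2e^{\rho\phi}\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Then $\|(1-P)u\|^2\le\int|\db u|^2W^{-1}w$ for all $u\in L^2(w)$ with compact support in $U$. The same holds with $P_D$ for all $u\in L^2(D,w)$. In particular, if $W\ge\eps^{-2}$ on $D$, then $\eps_\rho(D)\le\eps$. The lemma remains true with $\rho\phi-g$ and $we^g$ in place of $\rho\phi$ and $w$, for bounded $g$.
\end{lemma}

\begin{proof}
Suppose $N^2=\int|\db u|^2W^{-1}w$ is finite. By \eqref{carleman}, the functional $\db\psi\mapsto-\int\psi\,\db u$ has norm at most $N$ on a subspace of $L^2(e^{\rho\phi})$. So there is $u'$ with $\db u'=\db u$ and $\int|u'|^2e^{-\rho\phi}\le N^2$. By \eqref{bulk}, $u-u'\in\cH$ and $\|u'\|\le N$. For $P_D$, use only $\psi\in C_c^\infty(D)$. The proof with $g$ is the same.
\end{proof}

The right side of \eqref{carleman} is the energy of a magnetic Schr\"odinger operator, and we need three lower bounds for it. The second is the Aharonov--Bohm inequality of Laptev and Weidl \cite{LW}. Christ and Fu \cite{CF} used it to construct weights whose gap diverges for purely magnetic reasons, and they also found exceptional sequences of $\rho$. For a center $a$, write
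\[
d_a(r)=\dist\big(\rho\sigma(B(a,r)),\ZZ\big).
\]

\begin{lemma}\label{magnetic}
For $\psi\in C_c^\infty(\Omega)$, put $v=|\psi|e^{\rho\phi/2}$ and $\cE=4\int|\db\psi|^2e^{\rho\phi}$.
\begin{itemize}
\item[(a)] We have $v\in H^1$ and $\int|\nabla v|^2+\rho\int bv^2\le\cE$, where $b$ is the density of the absolutely continuous part of $\sigma$.
\item[(b)] If finitely many discs $B_j\Subset\Omega$ with centers $a_j$ overlap at most $N$ times, then
\[
\sum_j\int_{B_j}\frac{d_{a_j}(|z-a_j|)^2}{|z-a_j|^2}\,v^2\le N\cE.
\]
\item[(c)] Let $W\ge0$ be locally bounded. If $\int Wu^2\le\int|\nabla u|^2+\rho\int u^2d\sigma$ for all real Lipschitz $u$ with compact support in $\Omega$, then $\int Wv^2\le\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\phi$ be smooth. Put $s=\psi e^{\rho\phi/2}$ and $\mathbf a=\frac\rho2\nabla^\perp\phi$, so that $\operatorname{curl}\mathbf a=2\pi\rho\sigma$. Integration by parts gives
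\[
\cE=\int|(\nabla+i\mathbf a)s|^2+2\pi\rho\int|s|^2d\sigma .
\]
Since $|(\nabla+i\mathbf a)s|\ge|\nabla|s||$, we get (a) and (c). On the circle $|z-a|=r$, a change of phase in $s$ replaces the tangential component of $\mathbf a$ by its mean, which is $\rho\sigma(B(a,r))/r$. By Fourier series, the integral of $|(\nabla+i\mathbf a)s|^2$ over the circle is at least $d_a(r)^2r^{-2}$ times that of $|s|^2$. This gives (b).

In general, apply this to radial mollifications of $\phi$, which decrease to $\phi$. Then $\cE$ and $v$ converge by dominated convergence. The masses of $B(a,r)$ converge for all but countably many $r$. The hypothesis of (c) passes to the mollifications of $W$ and $\sigma$ by averaging over translations. Fatou's lemma and the lower semicontinuity of the Dirichlet integral finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $B$ be a disc of radius $\delta$, and let $0\le W\le\delta^{-2}$ have mean at least $c\delta^{-2}$ on $B$. Comparing $v$ with its mean and using Poincar\'e's inequality gives
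\begin{equation}\label{poinc}
\int_Bv^2\le C\delta^2\int_B\big(|\nabla v|^2+Wv^2\big).
\end{equation}

Consider the countably many discs $B(a,\delta)\Subset U$ with $1/\delta$ an integer and $a\in\delta(\ZZ+i\ZZ)$. If $\sigma$ charges every disc, then $m(r)=\sigma(B(a,r))$ is strictly increasing. So for $r$ uniform on $(\delta/2,\delta)$, the law of $m(r)$ has no atoms. By Wiener's lemma,
\[
\frac2\delta\int_{\delta/2}^\delta\cos(2\pi\rho\,m(r))\,dr
\]
tends to zero in mean square over $\rho$, whether $\rho$ is real or integer. A diagonal argument gives one set $\mathcal R$ of density one along which this integral tends to zero for every disc of the family.

Now $1-\cos2\pi x\le2\pi^2\dist(x,\ZZ)^2$. So for large $\rho\in\mathcal R$, the function
\[
W=d_a(|z-a|)^2\,|z-a|^{-2}\,\one_{\{\delta/2<|z-a|<\delta\}}
\]
is admissible in \eqref{poinc}, with an absolute constant $c$. Given $D\Subset U$ and a small $\delta$, cover $D$ by discs of the family and sum \eqref{poinc}. Lemma \ref{magnetic}(a) and (b) give $\int_Dv^2\le C\delta^2\cE$. By Lemma \ref{hormander}, $\limsup\eps_\rho(D)\le C\delta$ along $\mathcal R$. Thus SG holds along $\mathcal R$, and Proposition \ref{clt} applies.

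If $b>0$ almost everywhere, then $W=\min(\rho b,\delta^{-2})$ is admissible for all large $\rho$. Lemma \ref{magnetic}(a) then gives SG with no exceptional set.

Next suppose that $\sigma$ vanishes on a disc $D\subset U$. There $w$ is the squared modulus of an analytic function, so $k(z,z)\le1/(\pi\dist(z,\partial D)^2)$. Hence a small concentric disc, independent of $\rho$, is empty with probability at least $1/2$. A linear statistic supported in that disc has an atom of mass at least $1/2$, and cannot converge to a nondegenerate normal.

Finally we show that an exceptional set may be needed. Let $\Omega$ be the unit disc, let $(a_j)$ be a dense sequence in it, and put
\[
\phi(z)=\sum_{j\ge1}\frac1{j!}\log|z-a_j|^2 .
\]
For $\rho=n!$ we have $w=|q|^{-2}e^{-V}$, where $q$ is a polynomial and $V=\int\log|\cdot-y|^2d\tau(y)$ for a measure $\tau$ on $\Omega$ of mass at most $1/n$. For $n\ge4$, the function $e^{-V}$ is bounded below and, by \eqref{jensen}, bounded in $L^2(\Omega)$, uniformly in $n$. So $k(z,z)\le Ce^{-V(z)}$ for $|z|<1/2$. Again a fixed small disc is empty with probability at least $1/2$, and convergence fails along $\rho=n!$.
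\end{proof}

\section{General test functions}\label{rough}

In this section $\sigma$ is reverse doubling in $U$, and $E\subset U$ is a fixed compact set. Put $E_j=\{z:\dist(z,E)\le j\delta\}$. Choose $\delta$ so small that $E_5\subset U$ and \eqref{rd} holds on $E_4$. Iterating \eqref{rd} gives $\gamma\in(0,1]$ with
\begin{equation}\label{power}
\sigma(B(x,s))\le2(s/t)^\gamma\,\sigma(B(x,t)),\qquad x\in E_4,\ s\le t\le\delta.
\end{equation}
The local distance between points is measured by
\[
r(z)=\sup\{r\le\dist(z,\partial U):\rho\sigma(B(z,r))\le1\}.
\]
This function is positive and $1$-Lipschitz. Since $\sigma$ charges every disc, it tends to zero uniformly on $E_3$. We take $\rho$ so large that $r\le\delta/2$ there.

For doubling measures, estimates like the following go back to Christ \cite{Chr}; see also Shen \cite{Shen}. Without doubling, $r$ need not be comparable at the two ends of a disc $B(z,2r(z))$, and the mass of a disc may concentrate near its boundary.

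\begin{lemma}\label{scale}
For large $\rho$ the following hold.
\begin{itemize}
\item[(a)] If $z\in E_1$ and $h$ is analytic on $B=B(z,r(z)/2)$, then $|h(z)|^2w(z)\le Cr(z)^{-2}\int_B|h|^2w$.
\item[(b)] Inequality \eqref{carleman} holds with $W=c\,r^{-2}\one_{E_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $r=r(z)$, put $V(y)=\rho\int_{B(z,r)}\log(|y-x|^2/4r^2)\,d\sigma(x)$. Then $V\le0$ on $B$, and $V(z)\ge-C$ by \eqref{power}. Since $\rho\phi-V$ is harmonic on $B$, the function $|h|^2e^{V-\rho\phi}$ is subharmonic there. Apply the mean value inequality.

(b) Fix $z\in E_3$, and put $r=r(z)$ and $B=B(z,2r)$. Define a probability measure on $B$ by
\[
\lambda=\int_1^2\frac{\sigma|_{B(z,tr)}}{\sigma(B(z,tr))}\,dt .
\]
The denominators exceed $1/\rho$, so $\lambda\le\rho\sigma$. Let $x\in B$, $s\le r$ and $\ell=\sqrt{sr}$. If $tr\le|x-z|-\ell$, then $B(x,s)$ misses $B(z,tr)$. If $tr\ge|x-z|+\ell$, then $B(x,\ell)\subset B(z,tr)$, and by \eqref{power} the integrand gives $B(x,s)$ mass at most $2(s/\ell)^\gamma$. The other values of $t$ have measure at most $2\ell/r$. Therefore
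\[
\lambda(B(x,s))\le C(s/r)^{\gamma/2},\qquad\text{and so}\qquad\iint\log\frac{8r}{|x-x'|}\,d\lambda(x)\,d\lambda(x')\le C.
\]
Let $u$ be Lipschitz, with mean $u_B$ on $B$. Integrate the bound $|u(x)-u_B|\le C\int_B|\nabla u(y)||x-y|^{-1}dy$ against $\lambda$. By the Cauchy--Schwarz inequality and the last display, $|\int u\,d\lambda-u_B|^2\le C\int_B|\nabla u|^2$. With Poincar\'e's inequality this gives
\begin{equation}\label{onecell}
r(z)^{-2}\int_{B(z,2r(z))}u^2\le C\int_{B(z,2r(z))}\big(|\nabla u|^2\,dy+\rho u^2d\sigma\big).
\end{equation}

These discs need not have bounded overlap, so we sum by a device of Wannebo \cite{Wan}. Let $u$ be supported in $E_2$, and let $0<\beta\le1$. Multiply \eqref{onecell} by $r(z)^{-2-\beta}$ and integrate over $z\in E_3$. On the left, for a given $y$, keep only $z\in B(y,r(y)/2)$. On the right, note that $|y-z|<2r(z)$ implies $r(z)\ge\max(|y-z|/2,\,r(y)/3)$. The result is
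\[
\int u^2r^{-2-\beta}\le\frac C\beta\int r^{-\beta}\big(|\nabla u|^2\,dy+\rho u^2d\sigma\big).
\]
Replace $u$ by $ur^{\beta/2}$. As $|\nabla r|\le1$, the new term on the right is at most $C\beta\int u^2r^{-2}$. For a small fixed $\beta$ it can be absorbed, and
\begin{equation}\label{hardy}
\int u^2r^{-2}\le C\Big(\int|\nabla u|^2+\rho\int u^2d\sigma\Big).
\end{equation}

For general $u$, apply \eqref{hardy} to $\chi u$, where $\chi$ is a fixed cutoff equal to $1$ on $E_1$ and supported in $E_2$. This adds $C\int_{E_2}u^2$ to the right side. That term is itself bounded by the right side of \eqref{hardy}: use \eqref{onecell} for one fixed value of $\rho$ and finitely many discs covering $E_2$. Lemma \ref{magnetic}(c) completes the proof.
\end{proof}

In particular SG holds, and $k(z,z)\le Cr(z)^{-2}$ on $E_1$.

\begin{lemma}[Sub-Gaussian bound]\label{subg}
There is $\eta>0$ such that, for all large $\rho$ and all smooth $f$ supported in $E$ with $\|\nabla f\|_2\le\eta$,
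\[
\log\ev\, e^{X_\rho(f)}\le C\|\nabla f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $f_1(z)$ be the mean of $f$ over $B(z,r(z)/4)$, and let $f_2=f-f_1$. Both are Lipschitz and supported in $E_1$. Write $f_1(z)$ as the mean of $f(z+r(z)y)$ over $|y|<1/4$. The maps $z\mapsto z+r(z)y$ are uniformly bi-Lipschitz. Differentiating and changing variables, we obtain
\begin{equation}\label{split}
\|r\nabla f_1\|_\infty+\|\nabla f_1\|_2+\|f_2/r\|_2\le C\|\nabla f\|_2.
\end{equation}
By the Cauchy--Schwarz inequality, it suffices to bound $\log\ev\, e^{X_\rho(2f_j)}$ for $j=1,2$.

Consider the weight $we^{tf_1}$ with $0\le t\le2$. Inequality \eqref{carleman} extends to Lipschitz $\psi$, and we apply it to $\psi e^{-tf_1/2}$. For small $\eta$ we have $|\db f_1|\le\frac12\sqrt W$, with $W$ as in Lemma \ref{scale}(b). So \eqref{carleman} holds for $\rho\phi-tf_1$, with $W/4$ in place of $W$. Also, $f_1$ oscillates by at most $1$ on each disc $B(z,r(z)/2)$. So by Lemma \ref{scale}(a) the tilted intensity is still at most $Cr^{-2}$ on $E_1$. Apply Lemma \ref{hormander} to $f_1h$, where $h$ runs through an orthonormal basis of the tilted space. By \eqref{var},
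\[
\Var^{tf_1}X_\rho(f_1)\le C\int|\db f_1|^2\,r^2\cdot r^{-2}\le C\|\nabla f\|_2^2 .
\]
Now \eqref{tilt} gives the bound for $f_1$.

For $f_2$, cover its support with bounded overlap by discs $B_j=B(z_j,r(z_j)/2)$. On each of them $r$ is comparable to the radius. Put $N_j^2=\int_{B_j}(|\nabla f_2|^2+f_2^2r^{-2})$. By \eqref{split}, $\sum N_j^2\le C\|\nabla f\|_2^2\le1$ for small $\eta$. Trudinger's inequality \cite{Tru} says that the mean of $\exp(cf_2^2/N_j^2)$ over $B_j$ is at most $C$. Hence the mean of $e^{2f_2}-1-2f_2$ is at most $CN_j^2$. By \eqref{poisson},
\[
\log\ev\, e^{X_\rho(2f_2)}\le C\int(e^{2f_2}-1-2f_2)\,r^{-2}\le C\sum_jN_j^2\le C\|\nabla f\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a) $\Rightarrow$ (c) $\Rightarrow$ (b)]
Let $E$ be a compact neighborhood of the support of $f$. For fixed $\rho$ the intensity is bounded on $E$. So by approximation and Fatou's lemma, Lemma \ref{subg} extends to $H^1$ functions supported in the interior of $E$. Write $L_\rho(f)=\log\ev\, e^{X_\rho(f)}$. Let $s,s'>1$ be conjugate exponents, and let $g$ be smooth and supported in the interior of $E$. H\"older's inequality gives
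\begin{align*}
L_\rho(f)&\le\tfrac1sL_\rho(sg)+\tfrac1{s'}L_\rho(s'(f-g)),\\
L_\rho(g/s)&\le\tfrac1sL_\rho(f)+\tfrac1{s'}L_\rho(s'(g-f)/s).
\end{align*}
Proposition \ref{clt} applies to the multiples of $g$. Lemma \ref{subg} applies to the multiples of $f-g$ once $g$ is close to $f$. Let $\rho\to\infty$, then $g\to f$ in $H^1$, and finally $s\to1$. This proves (c). Applying (c) to all multiples of $f$ gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
In the uniform case, $r(z)$ is finite and at most $\dist(z,\partial\Omega)/10$ for large $\rho$, and \eqref{power} holds for all discs in $\Omega$. The proofs of Lemmas \ref{scale} and \ref{subg} then apply with each $E_j$ replaced by $\Omega$, and the cutoff $\chi$ is not needed. So Lemma \ref{subg} holds for all $f\in C_c^\infty(\Omega)$ with the same constants.

The same is true on the sphere. The number of points is fixed, so we may subtract from $f$ its spherical mean. A partition of unity then splits $f$ into two pieces, each supported away from one pole. By Poincar\'e's inequality their Dirichlet norms are at most $C\|\nabla f\|_2$. Apply Lemma \ref{subg} in the coordinates $z$ and $1/z$, and use the Cauchy--Schwarz inequality.

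In both cases the bound for $\pm f$ and homogeneity give $\ev X_\rho(f)^2\le C\|\nabla f\|_2^2$. So $X_\rho$ extends to $\mathcal D$, and the preceding proof gives \eqref{szego}.
\end{proof}

\section{Necessity of reverse doubling}\label{necessity}

When \eqref{rd} fails, we find functions of small energy whose linear statistics are not concentrated. Let $B=B(a,R)\Subset U$, and suppose that
\[
\rho\sigma|_B=n\delta_a+\tau,
\]
where $n\ge0$ is an integer and $\tau$ is a positive measure of mass at most $2$. Put $T=\log R$ and $V(z)=\int\log|z-y|^2d\tau(y)$. For $t\le T$ define
\begin{gather*}
m(t)=\tau(B(a,e^t)),\qquad M(t)=\int\log\max(e^t,|y-a|)^2\,d\tau(y),\\
p(t)=e^{2t-M(t)},\qquad \Lambda_t=\{e^{t-1}\le|z-a|<e^t\}.
\end{gather*}
Note that $(\log p)'=2(1-m)$. We assume $\tau(\{a\})<1$, so that $I=\int_{-\infty}^Tp$ is finite.

The function $e^{-V}$ is comparable to its radial model in the following sense. First, $|z-y|\le2\max(|z-a|,|y-a|)$ gives
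\begin{equation}\label{lower}
e^{-V(z)}\ge\tfrac1{16}e^{-M(t)}\qquad\text{for }|z-a|=e^t.
\end{equation}
Second, let $S$ be $\Lambda_t$ or $B(a,e^t)$, and suppose that every disc of radius $e^t/50$ meeting $S$ has $\tau$-mass at most $0.9$. Then
\begin{equation}\label{upper}
\int_Se^{-V}\le Cp(t)\le C'\int_{t-1}^tp ,
\end{equation}
with absolute constants. To see this, cover $S$ by boundedly many discs $B'$ of radius $e^t/100$. For $z\in B'\cap S$ and $y\notin2B'$ we have $|z-y|\ge c\max(e^t,|y-a|)$. Hence $M(t)-V(z)\le C+\int_{2B'}\log(e^{2t}/|z-y|^2)\,d\tau(y)$, and \eqref{jensen} applies. The second inequality holds because $|(\log p)'|\le2$.

\begin{lemma}\label{soft}
Let $d=\inf_{T-1<t<T}\dist(m(t),\ZZ)$, and suppose that
\begin{gather}
\int_Be^{-V}\le C_0I,\qquad\int_{\Lambda_T}e^{-V}\le C_0\,p(T),\label{h1}\\
\sup p\le\eta I,\qquad p(T)\le\eta d^2I.\label{h2}
\end{gather}
If $\eta$ is small in terms of $C_0$, there is a bounded $f\in H^1_0(B)$ with
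\[
\int|\nabla f|^2\le8\pi^3\eta\qquad\text{and}\qquad|\ev\, e^{iX_\rho(f)}|^2\le1-c,
\]
where $c>0$ depends only on $C_0$.
\end{lemma}

\begin{proof}
We identify radial functions with functions of $t=\log|z-a|$. Take $f=2\pi I^{-1}\int_t^Tp$ on $B$. Its energy is $2\pi\int(2\pi p/I)^2dt\le8\pi^3\eta$. Moreover $e^{if}$ is uniformly distributed on the circle under the measure $p\,dt/I$.

On $B$ we have $\rho\phi=n\log|z-a|^2+V+2\operatorname{Re}G$ with $G$ analytic. So $h=(z-a)^ne^G$ satisfies $|h|^2w=e^{-V}$. Let $\chi\in C_c^\infty(B)$ be radial, with values in $[0,1]$, equal to $1$ on $B(a,R/e)$, and with $|\nabla\chi|\le C/R$. Put $u=\chi h$, so that $\|u\|^2\le C_0I$. By Lemma \ref{magnetic}(b), inequality \eqref{carleman} holds with $W=d^2(2R)^{-2}\one_{\Lambda_T}$. Lemma \ref{hormander} gives
\[
\|(1-P)u\|^2\le Cd^{-2}\int_{\Lambda_T}e^{-V}\le CC_0\,\eta I .
\]

On the other hand, let $F\in\cH$. Then $F/h$ is analytic on $B\setminus\{a\}$, so it has the same mean $\zeta$ on every circle about $a$. By \eqref{lower},
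\[
\|e^{if}u-F\|^2\ge\frac\pi8\int_{-\infty}^T|\chi e^{if}-\zeta|^2p\,dt\ge\frac\pi8(1-\sqrt\eta)^2I .
\]
The last step uses $\int|e^{if}-\zeta|^2p=(1+|\zeta|^2)I$ and $\int(1-\chi)^2p\le\eta I$.

For small $\eta$ the two displays give $\|(1-P)e^{if}Pu\|\ge\frac12\sqrt I$. Hence $\|(1-P)e^{if}P\|^2\ge1/(4C_0)$, and \eqref{char} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (b) $\Rightarrow$ (a)]
Assume (b). By Theorem \ref{smooth}, $\sigma$ charges every disc in $U$. Suppose that it is not reverse doubling. We show that the hypotheses of Lemma \ref{soft} hold with an absolute $C_0$, arbitrarily small $\eta$, arbitrarily large $\rho$, and $B$ inside a fixed open set $O\Subset U$.

\smallskip
{\it Case 1: $\sigma$ has an atom $a\in U$.} This occurs only in the Bergman model, where $\rho$ is real. For large $n$, put $\rho_*=(n+1)/\sigma(\{a\})$. Choose $R$ small, with $\rho_*\sigma(B\setminus\{a\})\le1/4$. The number $d_0=\rho_*\sigma(B(a,R/e)\setminus\{a\})$ is positive. Now take $\rho<\rho_*$ with $\rho\sigma(\{a\})=n+1-\alpha$, where $\alpha$ is small.

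Estimate \eqref{upper} applies to every $\Lambda_t$, which gives \eqref{h1}. Since $m\ge1-\alpha$, we have $(\log p)'\le2\alpha$, and so $\sup p\le2\alpha I$. Also $d\ge d_0/2$ for small $\alpha$. Thus \eqref{h2} holds with $\eta=8\alpha/d_0^2$, which tends to zero with $\alpha$.

\smallskip
{\it Case 2: $\sigma$ has no atoms in $U$.} Let \eqref{rd} fail on the compact set $E$, and let $O\Subset U$ be a neighborhood of $E$. Fix a small $\alpha$, put $L=\alpha^{-2}$, and choose $N$ with $2^{1/N}\le1+\alpha/2$. With $\theta=e^{-N(L+2)}$, there are $z\in E$ and arbitrarily small $s$ such that $\sigma(B(z,s))<2\sigma(B(z,\theta s))$. By the pigeonhole principle there are radii $r$ and $R'=re^{L+2}\le s$ with
\[
\sigma(B(z,R'))\le(1+\alpha/2)\,\sigma(B(z,r)).
\]
These masses are positive and as small as we like. So there is an integer $\rho$, as large as we like, with
\[
1+\alpha\le\rho\sigma(B(z,r))\le\rho\sigma(B(z,R'))\le1+2\alpha .
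\]

We now move the center. Let $\tau_0=\rho\sigma|_{B(z,R')}$, and let $r_*$ be the infimum of the radii of discs with $\tau_0$-mass greater than $0.9$. Then $0<r_*\le r$. Choose $a$ with $\tau_0(B(a,2r_*))>0.9$. This disc meets $B(z,r)$, so $|a-z|<3r$. Put $R=4re^L$ and $n=0$. Then $B(z,r)\subset B(a,4r)$ and $B\subset B(z,R')$. Therefore
\[
m\le1+2\alpha\ \text{ everywhere},\qquad m\ge1+\alpha\ \text{ on }[T-L,T].
\]

Choose $t_*$ with $T-t_*$ an integer and $8r_*\le e^{t_*}<8er_*$. By the definition of $r_*$, estimate \eqref{upper} applies to $B(a,e^{t_*})$. It also applies to $\Lambda_t$ for $t_*<t\le T$, since the discs in question miss $B(a,2r_*)$. Summing gives \eqref{h1}.

We have $(\log p)'\ge-4\alpha$ everywhere, and $(\log p)'\le-2\alpha$ on $[T-L,T]$. So $p$ attains its maximum at some $t_0\le T-L$. Integrating over $[t_0,t_0+1/\alpha]$ gives $\sup p\le e^4\alpha I$. Moreover $p(T)\le e^{-2/\alpha}\sup p\le\alpha^2\sup p$, and $d\ge\alpha$. Thus \eqref{h2} holds with $\eta=e^4\alpha$.

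\smallskip
In both cases, Lemma \ref{soft} gives $\rho_j\to\infty$ and $f_j\to0$ in $H^1_0(O)$ with $|\ev\, e^{iX_{\rho_j}(f_j)}|^2\le1-c$. On a common probability space, let $Y_j(f)$ be the difference of two independent copies of $\sum_{z\in\cZ_{\rho_j}}f(z)$. Each $Y_j$ is a linear map from $H^1_0(O)$ to the random variables. It is continuous for convergence in probability, because the intensity on $O$ is finite and absolutely continuous. By (b), the sequence $Y_j(f)$ is tight for each $f$, that is, bounded in this topology.

The Banach--Steinhaus theorem \cite[Theorem 2.6]{Rud} says that a pointwise bounded family of continuous linear maps from a Banach space to a topological vector space is equicontinuous. Hence $Y_j(f_j)\to0$ in probability. But then $|\ev\, e^{iX_{\rho_j}(f_j)}|^2=\ev\, e^{iY_j(f_j)}\to1$, a contradiction.
\end{proof}

\end{document}
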